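\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ext}{\mathrm{ext}}
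\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Classification via Extended Symbols]{A Classification Theorem for Bulk-Edge Gapped Hamiltonians and Quarter-Plane Toeplitz Operators via Extended Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak homotopy type of the space of translation invariant Hamiltonians, with a fixed number of bands, whose compressions to finitely many given lattice half-spaces are all invertible.
Matrix factorizations extend such a Hamiltonian from the Brillouin torus over one solid torus for each half-space.
We prove that this extension is a weak homotopy equivalence to the space of all equivariant maps on the resulting complex.
The theorem holds in every dimension, in the ten Altland--Zirnbauer classes, and for every point group in which no antiunitary element reverses a face normal. The last condition cannot be dropped.
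In particular, the $N\times N$ symbols of Fredholm quarter-plane Toeplitz operators form a space weakly equivalent to $U(N)\times\Omega^3U(N)$, and the index is a complete homotopy invariant for each $N$.
The proof is a convex integration scheme for Toeplitz symbols.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{Sect.1}
Corner states of higher-order topological insulators \cite{BBH17} are governed by Toeplitz operators on a discrete quarter-plane.
Such an operator is Fredholm exactly when the two half-plane operators with the same symbol are invertible \cite{DH71}, and its index was computed by Coburn--Douglas--Singer, Dudu\v{c}ava and Park \cite{CDS72,Dud77,Pa90}.
Hayashi \cite{Hay22} gave the invertibility condition a geometric meaning.
Gohberg--Kre{\u\i}n factorization extends the symbol from the torus to a three-sphere without changing the matrix size, and the index is the winding number of the extension.
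This raises the converse questions.
Which maps on the sphere are extended symbols, up to homotopy?
If two extended symbols are homotopic, can the operators be joined by a path of Fredholm Toeplitz operators?
The deformations used to compute the index do not decide this, since they pass through operators that are not Toeplitz.

In physical terms, the problem is to classify the Hamiltonians of a given material that are gapped in the bulk and on the faces of a crystal.
The existing theory of such systems is stable.
It uses $K$-theory, for a single face in \cite{KRS02}, for corners in \cite{Hay18,Hay22}, and for crystals with point symmetry in the work of Ojito--Prodan--Stoiber \cite{OPS24} and in \cite{Hay25}.
Equality of $K$-classes permits the addition of bands, and in the operator algebraic setting it also permits arbitrary terms at the boundary.
For the bulk alone, the classification with a fixed number of bands is a problem about maps from a torus, and it is strictly finer \cite{MRW08,BD23}.
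Some of the additional phases are known to force surface states at a sharp boundary \cite{NNAB22}.
We know of no corresponding classification of systems with gapped faces, even for the quarter-plane.

We give this classification here.
Let $\NN$ be a finite set of face normals.
Following \cite{Hay22,Hay25}, we extend in Sect.~\ref{Sect.3} a Hamiltonian that is gapped on these faces to a space $\Sigma_\NN$, the Brillouin torus with one solid torus attached for each face.
In Sect.~\ref{Sect.4} we prove that the extension is a weak homotopy equivalence from the space of such Hamiltonians to the space of all equivariant maps from $\Sigma_\NN$ to the invertible hermitian matrices (Theorem~\ref{main}).
Thus the extended symbol is a complete invariant, also for families, and every homotopy class occurs.
No band is added, and the boundary condition is the Dirichlet condition throughout.

The difficulty is that one symbol determines all the half-space operators, so that a deformation which opens the gap on one face may close it on another.
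We show that these operators can nevertheless be prescribed independently, up to congruence and an arbitrarily small error (Theorem~\ref{indep}).
The mechanism is a rapid oscillation of the symbol in a direction $\xi$.
It is analytic for the faces on one side of $\xi^\perp$, and does not affect them.
The faces on the other side see a change of second order, given by a commutator, and many such changes add up to a prescribed one.
The scheme of accumulating second-order effects of oscillations on separated scales is that of Nash and of Gromov's convex integration \cite{Nas54,Gro86}.
The closest statement we know in factorization theory is the theorem of Feldman--Markus \cite{FM98} that the left and right partial indices of a single matrix function on the circle are related only through their sums.

Applications are given in Sect.~\ref{Sect.5}.
We obtain a necessary and sufficient bulk criterion for the faces of a crystal to be gappable with the given bands (Corollary~\ref{gappable}), and the weak homotopy type of the space of Fredholm quarter-plane Toeplitz operators of each matrix size (Corollary~\ref{quarter}).
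We also classify chiral Hamiltonians on polygons by their corner indices (Corollary~\ref{polygon}), and find infinitely many edge-gapped phases that $K$-theory does not distinguish (Example~\ref{twoband}).

\section{Preliminaries}
\label{Sect.2}
This section fixes the setting and states the two cited results on which the proof of the main theorem depends.

\subsection{Half-Space Toeplitz Operators}
Let $V$ be a finite-dimensional complex Hilbert space, and let $\cS$ be the space of invertible hermitian operators on $V$.
A \emph{Hamiltonian} is a continuous map $H\colon\T^d\to\cS$.
We use the notation
\[
H\{a\}=a^*Ha,\qquad\text{so that}\qquad H\{a\}\{b\}=H\{ab\}.
\]
A continuous function $f\colon\T^d\to\End(V)$ acts on $l^2(\Z^d,V)$, the monomial $z^m$ acting as translation by $m$.
A \emph{normal} is a primitive vector $\nu$ of the dual lattice.
Let $T^\nu_f$ be the compression of $f$ to the half-space $\{m\mid\langle\nu,m\rangle\ge0\}$.

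For $\lambda\in\T$ put $\lambda^\nu=(\lambda^{\nu_1},\dots,\lambda^{\nu_d})$.
The sets $\{\lambda^\nu z\mid\lambda\in\T\}$ are called \emph{$\nu$-circles}, and we write $f_z(\lambda)=f(\lambda^\nu z)$.
By Fourier transformation along the face, $T^\nu_f$ is invertible if and only if the ordinary Toeplitz operator with symbol $f_z$ is invertible for every $z$.

Let $C\subset\T^d$ be closed.
A continuous function $f$ on $C$ is \emph{$\nu$-analytic} if $f_z$ has no negative Fourier coefficients whenever the $\nu$-circle through $z$ is contained in $C$.
A \emph{$\nu$-gauge} is a map $a\colon C\to GL(V)$ such that $a$ and $a^{-1}$ are $\nu$-analytic.
The $\nu$-gauges form a group, which contains $e^Z$ for every $\nu$-analytic $Z$.
A $\nu$-gauge $a$ on $\T^d$ and its inverse preserve the functions supported in the half-space.
Hence $T^\nu_a$ is invertible and
\begin{equation}\label{congr}
T^\nu_{H\{a\}}=(T^\nu_a)^*\,T^\nu_H\,T^\nu_a .
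\end{equation}

\subsection{Symmetries}
Let $\Gamma$ be a finite group, equipped with an action on $\Z^d$ by automorphisms, a homomorphism $c\colon\Gamma\to\{\pm1\}$, and a projective representation $\rho$ on $V$ by unitary or antiunitary operators.
We call $\gamma$ unitary or antiunitary according to $\rho(\gamma)$.
The group acts on normals by $\langle\gamma\nu,\gamma m\rangle=\langle\nu,m\rangle$.
It acts on $\T^d$ by the rule that $(\gamma z)^{\gamma m}$ equals $z^m$ for unitary $\gamma$, and $\overline{z^m}$ for antiunitary $\gamma$.
For matrix functions put
\[
(\gamma\cdot f)(z)=\rho(\gamma)f(\gamma^{-1}z)\rho(\gamma)^{-1}.
\]
This action is real linear and preserves products and adjoints.
It sends $Az^m$ to $\rho(\gamma)A\rho(\gamma)^{-1}z^{\gamma m}$, and $\nu$-analytic functions to $\gamma\nu$-analytic ones.

A Hamiltonian is \emph{symmetric} if $\gamma\cdot H=c(\gamma)H$ for all $\gamma$, and a matrix function is \emph{invariant} if $\gamma\cdot a=a$ for all $\gamma$.
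Fix a finite $\Gamma$-invariant set $\NN$ of normals.
Families indexed by $\NN$ are called symmetric or invariant if
\[
\gamma\cdot H_\nu=c(\gamma)H_{\gamma\nu}\qquad\text{or}\qquad\gamma\cdot a_\nu=a_{\gamma\nu},
\]
respectively.
The same words are used for subgroups.
Such a family amounts to one function for a representative $\nu$ of each orbit, symmetric or invariant under the stabilizer $\Gamma_\nu$.

\begin{assumption}\label{NR}
No antiunitary $\gamma\in\Gamma$ satisfies $\gamma\nu=-\nu$ for some $\nu\in\NN$.
\end{assumption}

The assumption holds when $\Gamma$ acts trivially on $\Z^d$, which covers the ten Altland--Zirnbauer classes.
It holds for all unitary point groups, with or without chiral symmetry, and for the product of time reversal with a fourfold rotation.
It is used only through the next lemma.

\begin{lemma}\label{tangent}
Let $Y_K\subset\T^d$ be the fixed point set of a subgroup $K\subset\Gamma$, and let $\nu\in\NN$.
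Either $Y_K$ meets each $\nu$-circle in a finite set, or it is a union of $\nu$-circles.
In the second case we call $\nu$ \emph{tangent} to $Y_K$.
Under Assumption~\ref{NR}, every element of $K$ is then unitary and fixes $\nu$.
\end{lemma}
\begin{proof}
The set $Y_K$ is a closed subgroup, so its intersection with $\{\lambda^\nu\mid\lambda\in\T\}$ is finite or is the whole circle.
We have $\gamma(\lambda^\nu)=\lambda^{\pm\gamma\nu}$, with the minus sign exactly for antiunitary $\gamma$.
In the second case this gives $\pm\gamma\nu=\nu$ for all $\gamma\in K$.
\end{proof}

\subsection{Matrix Factorizations and Approximation}
\label{Sect.2.3}
A function is of \emph{Wiener class} if its Fourier coefficients are absolutely summable.
Let $h$ be a matrix function of Wiener class on $\T$.
Its Toeplitz operator is invertible if and only if it has a \emph{canonical factorization} $h=h_-h_+$.
Here $h_+$ and $h_+^{-1}$ are of Wiener class and extend analytically to the unit disk, and $h_-$ and $h_-^{-1}$ are of Wiener class and extend analytically to its exterior, including $\infty$.
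The factors are unique up to $(h_-,h_+)\mapsto(h_-B^{-1},Bh_+)$ with $B$ constant.
When normalized by $h_-(\infty)=1$, they depend continuously on $h$ in the Wiener norm \cite{GK58,Sub67,CG81}.

We also use the following theorem of Palais \cite[Theorem~16]{Pal66}.
If $L\colon E_1\to E_2$ is a continuous linear map of real normed spaces with dense range and $O\subset E_2$ is open, then $L^{-1}(O)\to O$ is a homotopy equivalence.
Our sets of Hamiltonians are open in spaces of continuous functions defined by linear conditions.
Taking Fej\'er means and averaging over the relevant group shows that Laurent polynomials are dense in these spaces.
So the homotopy type is the same for continuous symbols, for symbols of Wiener class, and for Laurent polynomials, that is, for finite hopping range.

\section{Extended Hamiltonians for Several Faces}
\label{Sect.3}
Let $\cH$ be the space of symmetric Hamiltonians $H$ such that $T^\nu_H$ is invertible for all $\nu\in\NN$, with the supremum norm.
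Let $\cH^\w$ be its subset of Wiener class, with the Wiener norm.
The same superscript will be used for other spaces of Hamiltonians.

\subsection{The Extension Map}
Let $H$ be a Hamiltonian of Wiener class with $T^\nu_H$ invertible.
For $z\in\T^d$ choose a canonical factorization $H_z=h_-h_+$ and put
\[
H^{\nu,r}(z)=h_-(1/r)\,h_+(r),\qquad 0\le r\le1 .
\]
This construction and the following lemma are those of \cite[Sects.~3 and 5.1]{Hay22}, in our notation.

\begin{lemma}\label{extlemma}
The function $H^{\nu,r}$ is a well-defined Hamiltonian and depends continuously on $(H,r)$. Moreover:
\begin{enumerate}
\item[(i)] Its compression to the half-space with normal $\nu$ is invertible.
\item[(ii)] $H^{\nu,1}=H$, and $H^{\nu,0}$ is constant on $\nu$-circles. If $H$ is constant on $\nu$-circles, then $H^{\nu,r}=H$.
\item[(iii)] $\gamma\cdot H^{\nu,r}=(\gamma\cdot H)^{\gamma\nu,r}$.
\end{enumerate}
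\end{lemma}
\begin{proof}
The constant $B$ cancels in the definition, and continuity follows from that of the factors.
Using the canonical factorization $H_z=h_+^*h_-^*$ instead, we obtain the adjoint of $H^{\nu,r}(z)$, which is therefore hermitian.
Rotating the factors gives $H^{\nu,r}(\lambda^\nu z)=h_-(\lambda/r)h_+(r\lambda)$.
This is a canonical factorization in $\lambda$, which proves (i) and (ii).
On the $\gamma\nu$-circle through $\gamma z$, the function $\gamma\cdot H$ has the canonical factors $\rho(\gamma)h_\pm(\lambda)\rho(\gamma)^{-1}$, with $\lambda$ replaced by $\bar\lambda$ if $\gamma$ is antiunitary.
This proves (iii).
\end{proof}

Let $\Sigma_\nu$ be obtained from $\T^d\times[0,1]$ by collapsing each $\nu$-circle in $\T^d\times\{0\}$ to a point.
It is the product of $\T^{d-1}$ and a disk.
Let $\Sigma_\NN$ be the union of the $\Sigma_\nu$, $\nu\in\NN$, glued along $\T^d\times\{1\}$.
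For the quarter-plane, $\Sigma_\NN$ is the three-sphere of \cite{Hay22}.
The group $\Gamma$ acts on $\Sigma_\NN$ by $\gamma[z,r]_\nu=[\gamma z,r]_{\gamma\nu}$, and on $\cS$ by $F\mapsto c(\gamma)\rho(\gamma)F\rho(\gamma)^{-1}$.
Put $\cX=\Map_\Gamma(\Sigma_\NN,\cS)$.
By Lemma~\ref{extlemma} we have a continuous map
\[
\ext\colon\cH^\w\to\cX,\qquad \ext(H)=H^E,\qquad H^E([z,r]_\nu)=H^{\nu,r}(z).
\]

\subsection{Deforming Each Face Separately}
We next introduce a space in which each face may use its own deformation of the bulk.
A point of $\cP$ consists of a symmetric Hamiltonian $H$ and a path $t\mapsto(H_\nu(t))_{\nu\in\NN}$, $0\le t\le1$, of symmetric families of Hamiltonians such that
\[
H_\nu(0)=H,\qquad T^\nu_{H_\nu(1)}\ \text{is invertible}.
\]
Constant paths define an embedding $i\colon\cH\to\cP$.
Setting $t=1-r$ defines an embedding $j\colon\cX\to\cP$, whose image is given by the condition that each $H_\nu(1)$ is constant on $\nu$-circles.

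\begin{proposition}\label{formal}
The map $j$ is a weak homotopy equivalence, and $j\circ\ext$ is homotopic to $i$ on $\cH^\w$.
\end{proposition}
\begin{proof}
The paths $t\mapsto H^{\nu,1-st}$, for $0\le s\le1$, give the homotopy, by Lemma~\ref{extlemma}.

Let $\cM_\nu$ be the space of $\Gamma_\nu$-symmetric Hamiltonians.
Let $\cU_\nu\subset\cM_\nu$ consist of those with $T^\nu_H$ invertible, and $\cC_\nu\subset\cU_\nu$ of those constant on $\nu$-circles.
Both $\cX$ and $\cP$ are fibrations over the space of symmetric Hamiltonians.
Their fibers are the products, over orbit representatives $\nu$, of the homotopy fibers of $\cC_\nu\to\cM_\nu$ and of $\cU_\nu\to\cM_\nu$.
It therefore suffices to show that $\cC_\nu\to\cU_\nu$ is a weak equivalence.
Consider
\[
\cC_\nu^\w\longrightarrow\cU_\nu^\w\xrightarrow{\ H\mapsto H^{\nu,0}\ }\cC_\nu\longrightarrow\cU_\nu .
\]
The composite of the first two maps is the inclusion, and the composite of the last two is homotopic to the inclusion through $H^{\nu,r}$.
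Both composites are weak equivalences by Sect.~\ref{Sect.2.3}, and hence so are all three maps.
\end{proof}

\section{Classification Theorem via Extended Symbols}
\label{Sect.4}
We can now state the main result.

\begin{theorem}\label{main}
Under Assumption~\ref{NR}, the map
\[
\ext\colon\cH^\w\longrightarrow\Map_\Gamma(\Sigma_\NN,\cS)
\]
is a weak homotopy equivalence.
So is its restriction to Hamiltonians of finite hopping range.
\end{theorem}

The proof is organized around the homotopy commutative diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
\cH^\w\ar[r]^{\ext}\ar[d]&\cX\ar[d]^{j}\\
\cH\ar[r]^{i}&\cP .
}}
\end{equation}
The vertical maps are weak equivalences, so it remains to treat $i$.
For this we must replace the separate deformations of the faces by a single one.

Let $P$ be a compact metric space.
In the next theorem and in Sects.~\ref{Sect.4.2} and \ref{Sect.4.3}, all functions on subsets of $\T^d$ also depend continuously on $(p,t)\in P\times[0,1]$.
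Norms are suprema over all variables, and a statement made on or near a subset of $\T^d$ is meant for all $(p,t)$.
A $GL(V)$-valued function is \emph{based} if it equals $1$ at $t=0$.

\begin{theorem}\label{indep}
Suppose that Assumption~\ref{NR} holds.
Let $(H_\nu)_{\nu\in\NN}$ be a symmetric family of Hamiltonians that all agree at $t=0$ with one symmetric Hamiltonian $H_0$.
For every $\ve>0$ there exist a symmetric Hamiltonian $H$, equal to $H_0$ at $t=0$, and an invariant family of based $\nu$-gauges $a_\nu$ on $\T^d$ such that
\[
\|H\{a_\nu\}-H_\nu\|<\ve\qquad\text{for all }\nu\in\NN .
\]
\end{theorem}

We first solve a pointwise version of this problem with auxiliary circle variables.
We then replace those variables by rapidly oscillating monomials on a fixed point set $Y_K$, and finally induct over the fixed point sets.

\subsection{Construction with Auxiliary Variables}
\label{Sect.4.1}
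Let $K\subset\Gamma$ be a subgroup of unitary elements.
The commutant $\fA$ of $\rho(K)$ is a direct sum of complex matrix algebras.
Write $\fA=\fg\oplus\fz$, where $\fz$ is the center and $\fg$ is the semisimple Lie algebra spanned by commutators.
Let $G\subset\fA^\times$ be the connected subgroup with Lie algebra $\fg$, a product of special linear groups.
Let $\cS^K$ be the fixed point set of $K$ in $\cS$.
Each $E\in\cS^K$ defines an antilinear anti-automorphism of $\fA$ of order two,
\[
X^\dagger=E^{-1}X^*E .
\]
It preserves $\fg$ and $\fz$.
For $a\in\fA^\times$ we have $E\{a\}=Ea^\dagger a\in\cS^K$.

Let $\Omega$ be a compact metric space and $\Omega_0$ a closed subset.
Let $\cE^q$ be the group generated by the functions $e^Z$, where $Z\colon\Omega\times\T^q\to\fg$ is continuous and vanishes on $\Omega_0\times\T^q$.
The coordinates of $\T^q$ are written $\zeta_1,\dots,\zeta_q$.
For $\sigma\in\{\pm\}^q$ put
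\[
\Lambda_\sigma=\{l\in\Z^q\setminus\{0\}\mid\text{the last nonzero coordinate $l_k$ has the sign }\sigma_k\}.
\]
Let $\cE^q_\sigma\subset\cE^q$ be generated by those $e^Z$ for which the Fourier expansion of $Z$ in $\zeta$ is supported in $\Lambda_\sigma$.
We write $\cE^q_+$ and $\cE^q_-$ when all signs are equal.
Membership in these groups is preserved when we insert further variables, with any signs, on which a function does not depend.

\begin{lemma}\label{twosided}
Let $F\colon\Omega\to\cS^K$ be continuous, $u\in\cE^0$ and $\ve>0$.
There exist $q$, $b_+\in\cE^q_+$ and $b_-\in\cE^q_-$ such that $\|F\{b_+b_-\}-F\{u\}\|<\ve$.
\end{lemma}
\begin{proof}
Call a function \emph{split} if it lies in $\cE^q_+\cE^q_-$ for some $q$.
Let $b_+b_-$ be split, and let $X,X'\colon\Omega\times\T^q\to\fg$ be continuous and vanish on $\Omega_0\times\T^q$.
With a new last variable $\zeta=\zeta_{q+1}$, the function
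\begin{equation}\label{split}
b_+b_-\,e^{\zeta X}e^{\bar\zeta X'}=\bigl(b_+e^{\zeta b_-Xb_-^{-1}}\bigr)\bigl(b_-e^{\bar\zeta X'}\bigr)
\end{equation}
is again split.

For $E\in\cS^K$ and small $X\in\fg$, put $h=e^{\zeta X}e^{-\bar\zeta X^\dagger}$, where $\dagger$ refers to $E$.
Then $h^\dagger h$ is a group commutator, and since $\zeta\bar\zeta=1$,
\begin{equation}\label{comm}
E\{h\}=E\,e^{-\zeta X}e^{\bar\zeta X^\dagger}e^{\zeta X}e^{-\bar\zeta X^\dagger}
=E\bigl(1+[X^\dagger,X]\bigr)+O(\|X\|^3).
\end{equation}

Let $(e_k)$ and $(e^k)$ be bases of $\fg$ that are dual for the Killing form.
The Casimir operator of the adjoint representation is the identity, so every $Z\in\fg$ satisfies
\[
Z=\sum_k[A_k,B_k],\qquad A_k=\|Z\|^{1/2}e_k,\quad B_k=\|Z\|^{-1/2}[e^k,Z].
\]
We set $B_k=0$ for $Z=0$.
Let $X_1,\dots,X_L$ list the elements $A_k^\dagger+B_k$, $A_k$ and $B_k^\dagger$ for all $k$.
They depend continuously on $(E,Z)$ and vanish for $Z=0$.
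Expanding the brackets gives
\[
\sum_{l=1}^L[X_l^\dagger,X_l]=\sum_k\bigl([A_k,B_k]+[B_k^\dagger,A_k^\dagger]\bigr)=Z+Z^\dagger .
\]
For a positive integer $n$, let $h_n(E,Z)$ be the product of the $L$ factors $h$ formed with $X=n^{-1/2}X_l$, each with its own circle variable.
Each factor is $1+O(n^{-1/2})$ and changes $E$ by $O(n^{-1})$.
The effects in (\ref{comm}) therefore add up to an error $O(n^{-3/2})$:
\begin{equation}\label{step}
E\{h_n(E,Z)\}=E\bigl(1+n^{-1}(Z+Z^\dagger)\bigr)+O(n^{-3/2})=E\{e^{Z/n}\}+O(n^{-3/2}).
\end{equation}
This is uniform in the circle variables and for $(E,Z)$ in compact subsets of $\cS^K\times\fg$.

Write $u$ as a product of $s$ generators $e^Z$, and cut each of them into $n$ equal factors.
This gives $u=e^{Z_1/n}\cdots e^{Z_{sn}/n}$.
Put $F_k=F\{e^{Z_1/n}\cdots e^{Z_k/n}\}$.
The values of all $F_k$ lie in a compact subset of $\cS^K$ that is independent of $n$, and we fix a compact neighborhood of it.
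Define recursively, with $L$ new variables at each step,
\[
v_0=1,\qquad E_k=F\{v_k\},\qquad v_{k+1}=v_k\,h_n(E_k,Z_{k+1}).
\]
All $v_k$ are split by (\ref{split}).
As long as $E_k$ takes values in the chosen neighborhood, (\ref{step}) gives
\[
\|E_{k+1}-F_{k+1}\|\le(1+C/n)\|E_k-F_k\|+Cn^{-3/2},
\]
with $C$ independent of $n$ and $k$.
It follows that $\|E_k-F_k\|\le Cse^{Cs}n^{-1/2}$.
For large $n$ this bound keeps $E_k$ in the neighborhood for all $k\le sn$, and $v_{sn}$ is the required function.
\end{proof}

Repeated bisection extends the lemma from two sides to any number of faces.

\begin{proposition}\label{many}
Let $\emptyset\ne\NN'\subset\NN$, let $F\colon\Omega\to\cS^K$ be continuous, and let $u_\nu\in\cE^0$ for $\nu\in\NN'$.
For every $\ve>0$ there exist
\begin{itemize}
\item vectors $\xi_1,\dots,\xi_q\in\Z^d$ on which no element of $\NN$ vanishes,
\item functions $g\in\cE^q$ and $a_\nu\in\cE^q_{\sigma(\nu)}$, where $\sigma(\nu)_k$ is the sign of $\langle\nu,\xi_k\rangle$,
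\end{itemize}
such that $\|F\{ga_\nu\}-F\{u_\nu\}\|<\ve$ for all $\nu\in\NN'$.
\end{proposition}
\begin{proof}
We induct on the size of $\NN'$.
For a single normal, take $q=0$, $g=u_\nu$ and $a_\nu=1$.

Distinct normals are not positive multiples of each other.
So if $\NN'$ has at least two elements, there is $\xi\in\Z^d$, annihilated by no element of $\NN$, for which both sets $\NN_\pm=\{\nu\in\NN'\mid\pm\langle\nu,\xi\rangle>0\}$ are nonempty.
Apply the induction hypothesis to $\NN_+$ and $\NN_-$ with accuracy $\ve/2$, and concatenate the two lists of variables and vectors.
We obtain functions $g_\pm$ and $a'_\nu$ on a common space $\Omega\times\T^{q'}$ with
\[
\|F\{g_\pm a'_\nu\}-F\{u_\nu\}\|<\ve/2\qquad(\nu\in\NN_\pm).
\]
Apply Lemma~\ref{twosided} on this space to $F\{g_+\}$ and $g_+^{-1}g_-$.
It gives $b_\pm$ such that $F\{g_+b_+b_-\}$ is as close to $F\{g_-\}$ as we wish.
Place the new variables last, and assign the vector $\xi$ to each of them.
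Then $b_\pm\in\cE^q_{\sigma(\nu)}$ for $\nu\in\NN_\pm$.
Put
\[
g=g_+b_+,\qquad a_\nu=b_+^{-1}a'_\nu\quad(\nu\in\NN_+),\qquad a_\nu=b_-a'_\nu\quad(\nu\in\NN_-).
\]
For $\nu\in\NN_+$ we have $ga_\nu=g_+a'_\nu$.
For $\nu\in\NN_-$ we have $F\{ga_\nu\}=F\{g_+b_+b_-\}\{a'_\nu\}$.
Since $a'_\nu$ was fixed before $b_\pm$, this can be made to lie within $\ve/2$ of $F\{g_-a'_\nu\}$.
\end{proof}

\subsection{Construction on a Fixed Point Set}
\label{Sect.4.2}
Let $K\subset\Gamma$ be a subgroup, $W$ its normalizer and $Y=Y_K$.
Let $D\subset\T^d$ be a closed $\Gamma$-invariant set that contains $Y_{K'}$ for every $K'\supsetneq K$.
Then $W/K$ acts freely on $Y\setminus D$.
Let $\NN_Y\subset\NN$ be the $W$-invariant set of normals tangent to $Y$, and suppose that it is nonempty.

By Lemma~\ref{tangent}, $K$ is unitary and fixes each element of $\NN_Y$, so Sect.~\ref{Sect.4.1} applies.
A $W$-symmetric Hamiltonian on $Y$ takes values in $\cS^K$.
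The members of a $W$-invariant family on $Y$ indexed by $\NN_Y$ take values in $\fA$.
We call a function on $Y$ \emph{admissible} if it is based and equals $1$ near $D\cap Y$.

\begin{proposition}\label{stratum}
Let $F$ be a $W$-symmetric Hamiltonian on $Y$, and let $(u_\nu)_{\nu\in\NN_Y}$ be a $W$-invariant family of admissible functions.
For every $\ve>0$ there exist a $W$-invariant admissible function $g$ and a $W$-invariant family of based $\nu$-gauges $b_\nu$ on $Y$ such that $b_\nu=1$ on each $\nu$-circle contained in $D\cap Y$, and
\[
\|F\{gb_\nu\}-F\{u_\nu\}\|<\ve\qquad(\nu\in\NN_Y).
\]
\end{proposition}
\begin{proof}
We proceed in three steps of increasing generality.

(i) Call a relatively open set $U\subset Y$ \emph{small} if $\overline U$ is disjoint from $D$ and from $w\overline U$ for all $w\in W\setminus K$.
Suppose first that the $u_\nu$ take values in $G$ and equal $1$ outside $WU$, with $U$ small.
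Let $u'_\nu$ be equal to $u_\nu$ on $U$ and to $1$ elsewhere.
Take $\Omega=P\times[0,1]\times Y$, and let $\Omega_0$ be the set where $t=0$ or $z\notin U$.

For a subdivision $0=t_0<\dots<t_s=1$, any based function $u$ is the ordered product
\begin{equation}\label{subdiv}
u(t)=\prod_{k=1}^s u(t\wedge t_{k-1})^{-1}u(t\wedge t_k),\qquad t\wedge t'=\min(t,t').
\end{equation}
For a fine subdivision the factors are uniformly close to $1$, and have logarithms given by the power series.
Hence $u'_\nu\in\cE^0$.
Proposition~\ref{many} provides $\xi_k$, $g'$ and $a_\nu$ with $\|F\{g'a_\nu\}-F\{u'_\nu\}\|<\ve/2$.
Write $a_\nu=\prod_{\alpha}e^{Z_{\nu,\alpha}}$ as a product of generators of $\cE^q_{\sigma(\nu)}$, with the same number of factors for every $\nu$.

For a function $f$ on $\Omega\times\T^q$, let $f^{(n)}$ be the function on $\Omega$ obtained by the substitution
\[
\zeta_k=z^{n^k\xi_k},\qquad k=1,\dots,q.
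\]
Given $\delta>0$, approximate $Z_{\nu,\alpha}$ within $\delta$ by a Fej\'er mean $\hat Z_{\nu,\alpha}$, taken in $\zeta$ and along the $\nu$-circles in $Y$.
It is a finite sum of terms $A(p,t,z)\zeta^l$, where $l\in\Lambda_{\sigma(\nu)}$ and $A(p,t,\lambda^\nu z)=\lambda^\kappa A(p,t,z)$ for an integer $\kappa$.
After the substitution, such a term is homogeneous along $\nu$-circles of degree
\[
\kappa+\sum_k l_k\,n^k\langle\nu,\xi_k\rangle .
\]
By the definition of $\Lambda_{\sigma(\nu)}$, the degree is positive for large $n$.
Thus, for large $n$, each $\hat Z^{(n)}_{\nu,\alpha}$ is $\nu$-analytic.
It vanishes at $t=0$, and on the $\nu$-circles contained in $D$, because they do not meet $U$.

The group $K$ acts trivially on $\fA$-valued functions on $Y$, so we may define
\[
g=\prod_{w\in W/K}w\cdot g'^{(n)},\qquad
b_\nu=\prod_\alpha\exp\Bigl(\sum_{w\in W/K}w\cdot\hat Z^{(n)}_{w^{-1}\nu,\alpha}\Bigr).
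\]
The factors of $g$ differ from $1$ on disjoint sets.
So $g$ is $W$-invariant and admissible, and $(b_\nu)$ is a $W$-invariant family of based $\nu$-gauges, equal to $1$ on the $\nu$-circles in $D$.

Suppose that $\hat Z$ is replaced by $Z$ in the definition of $b_\nu$.
Then $F\{gb_\nu\}$ equals $F$ outside $WU$.
On $wU$ it equals $c(w)\,w\cdot(F\{g'a_{w^{-1}\nu}\})^{(n)}$, which is within $\ve/2$ of $F\{u_\nu\}$.
The replacement changes $F\{gb_\nu\}$ by $O(\delta)$, uniformly in $n$.
We choose first $\delta$ small and then $n$ large.

(ii) Next suppose only that the $u_\nu$ take values in $G$.
They equal $1$ outside a compact $W$-invariant subset of $Y\setminus D$, which we cover by small sets $U_1,\dots,U_s$.
Choose $W$-invariant continuous functions $0=\chi_0\le\dots\le\chi_s\le1$ on $Y$, with $\chi_s=1$ on this compact set and $\chi_k=\chi_{k-1}$ outside $WU_k$.
Then $u_\nu=u_{\nu,1}\cdots u_{\nu,s}$, where
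\[
u_{\nu,k}(t,z)=u_\nu(\chi_{k-1}(z)t,z)^{-1}u_\nu(\chi_k(z)t,z)
\]
is based and equals $1$ outside $WU_k$.

Assume inductively that $g$ and $b_\nu$ solve the problem for $v_\nu=u_{\nu,1}\cdots u_{\nu,k-1}$, with an accuracy of our choice.
Step (i) applies to the Hamiltonian $F\{g\}$ and the family $b_\nu u_{\nu,k}b_\nu^{-1}$.
It gives $g'$ and $b'_\nu$ with $F\{gg'b'_\nu\}$ arbitrarily close to $F\{gb_\nu u_{\nu,k}b_\nu^{-1}\}$.
Hence $F\{gg'b'_\nu b_\nu\}$ is arbitrarily close to $F\{gb_\nu\}\{u_{\nu,k}\}$.
The latter differs from $F\{v_\nu u_{\nu,k}\}$ by at most $\|u_{\nu,k}\|^2$ times the previous error.
Since $u_{\nu,k}$ was fixed in advance, $gg'$ and $b'_\nu b_\nu$ solve the problem for $v_\nu u_{\nu,k}$ with any required accuracy.

(iii) In general, the map $G\times\fz\to\fA^\times$, $(v,Z)\mapsto ve^Z$, is a covering.
Lifting paths from $t=0$, we write $u_\nu=v_\nu e^{Z_\nu}$.
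By uniqueness of lifts, the families $(v_\nu)$ and $(Z_\nu)$ are $W$-invariant, each $v_\nu$ is admissible, and $Z_\nu$ vanishes at $t=0$ and near $D\cap Y$.

On $\fz$ the involution $\dagger$ does not depend on $E\in\cS^K$, because $E^{-1}E'\in\fA$ for $E,E'\in\cS^K$.
It therefore commutes with the action of $W$, and $E\{e^Z\}=Ee^{Z+Z^\dagger}$ for all $E\in\cS^K$ and $Z\in\fz$.
Take a Fej\'er mean of $Z_\nu$ along $\nu$-circles, of the same order for all $\nu$.
Split it as $Z_\nu^++Z_\nu^-$ into its parts of nonnegative and negative degree, and put
\[
f_\nu=\exp\bigl(Z_\nu^++(Z_\nu^-)^\dagger\bigr).
\]
As $\dagger$ is antilinear, $(f_\nu)$ is a $W$-invariant family of based $\nu$-gauges, equal to $1$ on the $\nu$-circles in $D$.
Moreover,
\[
F\{v_\nu f_\nu\}=F\{v_\nu\}\{e^{Z_\nu^++Z_\nu^-}\}
\]
is within $\ve/2$ of $F\{u_\nu\}$ when the order of the mean is large.
Now apply (ii) to $(v_\nu)$ with sufficient accuracy, and replace the resulting $b_\nu$ by $b_\nu f_\nu$.
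\end{proof}

\subsection{Proof of Theorem~\ref{indep}}
\label{Sect.4.3}
To pass from one fixed point set to the next we need three elementary facts.
The second one disposes of the faces that are not tangent.

\begin{lemma}\label{tools}
Let $L\subset\Gamma$ be a subgroup and $C\subset\T^d$ a closed $L$-invariant set.
\begin{enumerate}
\item[(i)] A based $L$-invariant function $a\colon C\to GL(V)$ extends to a based $L$-invariant function on $\T^d$.
\item[(ii)] Suppose in addition that $L=\Gamma_\nu$, that $C$ is a union of fixed point sets of subgroups, and that $a$ is a $\nu$-gauge on $C$. Then $a$ is a uniform limit on $C$ of based $L$-invariant $\nu$-gauges on $\T^d$.
\item[(iii)] Let $F$ and $F'$ be $L$-symmetric Hamiltonians on $\T^d$ that agree at $t=0$ and on $C$. There is a based $L$-invariant function $v$ with $F\{v\}=F'$ and $v=1$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
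By (\ref{subdiv}), it suffices to prove (i) and (ii) for $a=e^Z$, where $Z$ is $L$-invariant, vanishes at $t=0$, and is $\nu$-analytic in case (ii).
For (i), extend $Z$ by Tietze's theorem, subtract the value at $t=0$, and average over $L$.

For (ii), choose $m\in\Z^d$ with $\langle\nu,m\rangle=1$, so that $z^m$ is a coordinate on every $\nu$-circle.
By Lemma~\ref{tangent}, a $\nu$-circle $O$ either lies in $C$ or meets it in a finite set.
Given $\delta>0$ and $(p,t,O)$, there is therefore a polynomial in $z^m$ that is within $\delta$ of $Z(p,t,\cdot)$ on $O\cap C$.
It is a Fej\'er mean in the first case and an interpolating polynomial in the second.
Since $C$ is compact, the same strict inequality holds for all nearby triples $(p,t,O)$.
A partition of unity on the compact space of such triples yields a $\nu$-analytic function on $\T^d$ within $\delta$ of $Z$ on $C$.
Subtract its value at $t=0$, average over $L$, and exponentiate.

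For (iii), take a subdivision so fine that all the functions
\[
R_k=F(t\wedge t_{k-1})^{-1}F(t\wedge t_k),
\]
and their analogues for $F'$, are within $1/2$ of $1$.
Define $R_k^{1/2}$ by the binomial series.
The identity $R_k^*F(t\wedge t_{k-1})=F(t\wedge t_{k-1})R_k$ gives $F(t\wedge t_{k-1})\{R_k^{1/2}\}=F(t\wedge t_k)$.
Thus $F=F(0)\{S\}$, where $S=\prod_kR_k^{1/2}$ is based and $L$-invariant.
Likewise $F'=F(0)\{S'\}$, and $S=S'$ on $C$.
Take $v=S^{-1}S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
List representatives $K_1,\dots,K_s$ of the conjugacy classes of subgroups of $\Gamma$, in order of nonincreasing size.
Let $D_k$ be the union of the sets $\gamma Y_{K_l}$ with $\gamma\in\Gamma$ and $l\le k$.
Then $D_0=\emptyset$ and $D_s=\T^d$.
We prove by induction on $k$ that the theorem holds if the inequality is required only on $D_k$.
For $k=0$ take $H=H_0$ and $a_\nu=1$.

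For the inductive step put $D=D_{k-1}$, $D'=D_k$, $K=K_k$ and $Y=Y_K$, and let $W$ be the normalizer of $K$.
The set $D$ contains $Y_{K'}$ for every $K'\supsetneq K$.
In particular,
\begin{equation}\label{meet}
\gamma Y\cap Y\subset D\qquad(\gamma\notin W).
\end{equation}

We may assume $\ve$ so small that hermitian functions within $\ve$ of $H_\nu$ are invertible.
The induction hypothesis gives $H$ and $a_\nu$ with $\|H\{a_\nu\}-H_\nu\|<\ve/2$ on $D$, and hence on a neighborhood of $D$.
Let $\chi\colon\T^d\to[0,1]$ be a $\Gamma$-invariant cutoff, supported in that neighborhood and equal to $1$ near $D$.
Put
\begin{equation}\label{cutoff}
\tilde H_\nu=H_\nu+\chi\,(H\{a_\nu\}-H_\nu),\qquad F_\nu=\tilde H_\nu\{a_\nu^{-1}\}.
\end{equation}
Then $\|\tilde H_\nu-H_\nu\|<\ve/2$, and $F_\nu$ equals $H$ near $D$ and at $t=0$.
It suffices to find, for every small $\eta>0$, a symmetric Hamiltonian $H'$ equal to $H_0$ at $t=0$ and an invariant family of based $\nu$-gauges $a'_\nu$ on $\T^d$ with
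\begin{equation}\label{goal}
\|H'\{a'_\nu\}-F_\nu\|<\eta\quad\text{on }D'.
\end{equation}
Indeed, for $\eta$ small enough, $H'$ and $a'_\nu a_\nu$ then complete the step.

By Lemma~\ref{tools}(iii), applied to orbit representatives, $F_\nu=H\{u_\nu\}$ for an invariant family of based functions that equal $1$ near $D$.
If $\NN_Y$ is nonempty, apply Proposition~\ref{stratum} to the restrictions of $H$ and of $(u_\nu)_{\nu\in\NN_Y}$ to $Y$, with accuracy $\eta/2$.
This gives $g$ and $(b_\nu)_{\nu\in\NN_Y}$ on $Y$.
If $\NN_Y$ is empty, put $g=1$.
Extend $g$ by $\gamma\cdot g$ on $\gamma Y$ and by $1$ on $D$, which is consistent by (\ref{meet}).
Extend it further to $\T^d$ by Lemma~\ref{tools}(i), and put $H'=H\{g\}$.

Fix an orbit representative $\nu\in\NN$, and let $C_\nu$ be the union of the $\nu$-circles contained in $D'$.
By Lemma~\ref{tangent}, $C_\nu$ is the union of those sets $\gamma Y_{K_l}$, $l\le k$, to which $\nu$ is tangent.
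Define $b$ on $C_\nu$ to be $1$ on these sets for $l<k$, and to be $\gamma\cdot b_{\gamma^{-1}\nu}$ on $\gamma Y$.
By (\ref{meet}), pieces with different definitions meet only in $\nu$-circles contained in $D$, where both definitions give $1$.
Hence $b$ is a based $\Gamma_\nu$-invariant $\nu$-gauge on $C_\nu$.
It satisfies $\|H'\{b\}-F_\nu\|<\eta/2$ there, by symmetry on the sets $\gamma Y$, and because $H'=H=F_\nu$ on $D$.

Extend $b$ to $\T^d$ by Lemma~\ref{tools}(i).
A cutoff as in (\ref{cutoff}) gives a $\Gamma_\nu$-symmetric Hamiltonian $\tilde F_\nu$, within $\eta/2$ of $F_\nu$, that equals $H'\{b\}$ on $C_\nu$ and at $t=0$.
By Lemma~\ref{tools}(iii), there is a based $\Gamma_\nu$-invariant function $v$ with $v=1$ on $C_\nu$ and $H'\{bv\}=\tilde F_\nu$.
Since $bv=b$ on every $\nu$-circle contained in $D'$, the restriction of $bv$ to $D'$ is a $\nu$-gauge.
By Lemma~\ref{tools}(ii), it can be approximated on $D'$ by a based $\Gamma_\nu$-invariant $\nu$-gauge $a'_\nu$ on $\T^d$, closely enough for (\ref{goal}) to hold.
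The remaining members of the family are $a'_{\gamma\nu}=\gamma\cdot a'_\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By diagram (\ref{diagram}) and Sect.~\ref{Sect.2.3}, it is enough to show that $i\colon\cH\to\cP$ is a weak equivalence.
Let $\mathbb B$ be a closed ball of dimension $k\ge0$.
We show that every map $(\mathbb B,\partial\mathbb B)\to(\cP,i(\cH))$ can be deformed into $i(\cH)$ relative to $\partial\mathbb B$.

Write the map as $p\mapsto(H(p),(H_\nu(p,t)))$.
On the set
\[
Q=(\mathbb B\times\{0\})\cup(\partial\mathbb B\times[0,1]),
\]
all $H_\nu(p,t)$ equal $H(p)$.
The pair $(\mathbb B\times[0,1],Q)$ is homeomorphic to the pair $(\mathbb B\times[0,1],\mathbb B\times\{0\})$.
Theorem~\ref{indep} therefore gives symmetric Hamiltonians $H'(p,t)$ and an invariant family of $\nu$-gauges $a_\nu(p,t)$ such that $H'=H(p)$ and $a_\nu=1$ on $Q$, and such that $\tilde H_\nu=H'\{a_\nu\}$ is as close to $H_\nu$ as we wish.

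Invertibility is an open condition and the parameter space is compact.
So the linear homotopy from $H_\nu$ to $\tilde H_\nu$ stays in $\cP$, and it is constant over $\partial\mathbb B$.
For $0\le s\le1$, consider next the Hamiltonian $H'(p,s)$ together with the paths
\[
t\longmapsto\tilde H_\nu\bigl(p,\,s+t(1-s)\bigr)\{a_\nu(p,s)^{-1}\}.
\]
These paths start at $H'(p,s)$.
By (\ref{congr}), their endpoints have invertible compressions.
They thus define a homotopy in $\cP$, which is constant over $\partial\mathbb B$.
At $s=0$ the paths are $\tilde H_\nu(p,t)$, and at $s=1$ they are constant.
This completes the proof. \qed

\medskip
The theorem is false without Assumption~\ref{NR}.

\begin{example}\label{counter}
Let $d=1$, $\NN=\{\pm1\}$, $V=\C^2$ and $\Gamma=\{1,\gamma\}$.
Let $\gamma m=-m$ and $c(\gamma)=-1$, and let $\rho(\gamma)$ be complex conjugation.
Then $\gamma$ acts trivially on $\T$.
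The symmetric Hamiltonians are the functions $h(z)\sigma_2$, where $h$ is real and nowhere zero and $\sigma_2$ is the imaginary Pauli matrix.
All of them lie in $\cH$, which has two components.
On the other hand, $\Sigma_\NN$ is a two-sphere whose hemispheres are exchanged by $\gamma$.
So $\cX$ is the space of maps from a disk to $\cS$ with boundary values in the real multiples of $\sigma_2$.
The indefinite component of $\cS$ is homotopy equivalent to $S^2$, and $\cX$ has infinitely many components.
\end{example}

\section{Gapped Faces and Corner States with a Fixed Number of Bands}
\label{Sect.5}
We now draw consequences of Theorem~\ref{main}, under Assumption~\ref{NR}.
A Hamiltonian that is constant on $\nu$-circles has no hopping between the lattice planes parallel to the face $\nu$.
We call it a \emph{stack of layers} parallel to that face.

\begin{corollary}\label{gappable}
For a symmetric Hamiltonian $H$, the following are equivalent.
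\begin{enumerate}
\item[(a)] $H$ can be deformed, through symmetric Hamiltonians on the same space $V$, to a Hamiltonian of finite hopping range that is gapped on all the faces $\nu\in\NN$.
\item[(b)] $H$ extends to an equivariant map $\Sigma_\NN\to\cS$.
\item[(c)] For each $\nu\in\NN$ separately, $H$ can be deformed through $\Gamma_\nu$-symmetric Hamiltonians to a stack of layers parallel to the face $\nu$.
\end{enumerate}
\end{corollary}
\begin{proof}
Conditions (b) and (c) are equivalent by the definition of $\Sigma_\NN$.
If (a) holds, follow the given deformation by the path $H^{\nu,r}$ of its endpoint to obtain (c).
If (b) holds, Theorem~\ref{main} shows that the extension is equivariantly homotopic to the extension of some element of $\cH$ of finite hopping range.
Restricting this homotopy to $\T^d$ gives (a).
\end{proof}

\begin{example}
Let $d=3$ and $\dim V\ge3$, let $\Gamma$ be unitary, and let $c$ be trivial.
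Suppose that $\Gamma$ acts freely on $\NN$ and that $\NN$ contains two nonparallel normals.
The components of $\cS$ are homotopy equivalent to Grassmannians with $\pi_1=\pi_3=0$.
So a Hamiltonian with vanishing Chern numbers is homotopic to a constant, and satisfies (c).
Conversely, (c) forces the first Chern class to vanish on every two-torus containing a $\nu$-circle, and these tori span $H_2(\T^3;\mathbb Q)$.
Thus all faces can be gapped by a symmetric deformation exactly when the three Chern numbers vanish.
For inversion symmetry, this identifies the bulk phases with at least three bands that have a representative satisfying the surface gap hypothesis of \cite{Hay25}.
\end{example}

Symbols that are not hermitian are included through chiral symmetry.
Take $V=\C^N\oplus\C^N$ and $\Gamma=\Z/2$, acting trivially on the lattice, whose generator $\gamma$ has $\rho(\gamma)=\mathrm{diag}(1,-1)$ and $c(\gamma)=-1$.
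The symmetric Hamiltonians correspond to maps $f\colon\T^d\to GL_N(\C)$, and a canonical factorization of $f$ on a circle gives one of $H$:
\[
H=\begin{pmatrix}0&f^*\\ f&0\end{pmatrix}
=\begin{pmatrix}0&f_+^*\\ f_-&0\end{pmatrix}\begin{pmatrix}f_+&0\\0&f_-^*\end{pmatrix}.
\]
The lower left block of $H^E$ is therefore the extended symbol $f^E$ of \cite{Hay22}.
For the quarter-plane and rational $f$, the index formula \cite[Corollary~4.10]{Hay22} states that the Fredholm index equals the three-dimensional winding number of $f^E$.

\begin{corollary}\label{quarter}
Let $\mathcal F_N$ be the space of continuous $N\times N$ symbols on $\T^2$ whose quarter-plane Toeplitz operator is Fredholm.
Then $\mathcal F_N$ is weakly equivalent to
\[
\Map(S^3,GL_N(\C))\simeq U(N)\times\Omega^3U(N).
\]
In particular, two such operators are joined by a path of Fredholm Toeplitz operators with $N\times N$ symbols if and only if their indices agree.
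For $k\ge1$,
\[
\pi_k(\mathcal F_N)\cong\pi_k(U(N))\oplus\pi_{k+3}(U(N)).
\]
\end{corollary}
\begin{proof}
By \cite{DH71}, $\mathcal F_N$ is the space $\cH$ for the two coordinate normals, and Theorem~\ref{main} applies.
Each component of $\mathcal F_N$ contains a Laurent polynomial, and the winding number is injective on $\pi_3(U(N))$.
The index formula then gives the statement about paths.
\end{proof}

For example, $\pi_1(\mathcal F_2)\cong\Z\oplus\Z/2$, and the torsion class disappears in $\mathcal F_3$.

\begin{corollary}\label{polygon}
Let $\nu_1,\dots,\nu_k$ be the inner normals of a convex lattice polygon in cyclic order, with $\det(\nu_l,\nu_{l+1})=1$ for all $l$ modulo $k$.
Let $N\ge2$, and consider the $N\times N$ symbols for which all $k$ half-plane operators are invertible.
Let $n_l$ be the index of the Toeplitz operator on the corner between the edges $\nu_l$ and $\nu_{l+1}$.
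Then $(n_1,\dots,n_k)$ is a bijection from the set of path components of this space to the set of integer vectors with $n_1+\dots+n_k=0$.
\end{corollary}
\begin{proof}
Each $\Sigma_{\nu_l}\cup\Sigma_{\nu_{l+1}}$ is a three-sphere, and $\Sigma_\NN$ is obtained from one of them by attaching cells of dimensions two and three.
It is thus a simply connected three-dimensional complex.
Since $SU(N)$ is $2$-connected with $\pi_3=\Z$, we have $[\Sigma_\NN,GL_N(\C)]\cong H^3(\Sigma_\NN;\Z)$.
Orient each solid torus so that its boundary is $\T^2$.
The exact sequence of the pair $(\Sigma_\NN,\T^2)$ gives
\[
H^3(\Sigma_\NN;\Z)=\Z^k/\Z(1,\dots,1).
\]
An element of $SL_2(\Z)$ carries the $l$-th corner to the standard quarter-plane.
By the index formula, the class of $(w_1,\dots,w_k)$ therefore has $n_l=\pm(w_l-w_{l+1})$, with a sign independent of $l$.
This is a bijection onto the vectors with sum zero, and the result follows from Theorem~\ref{main}.
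\end{proof}

Thus four-band chiral models realize every pattern of corner indices with total zero, and two such models with the same pattern can be connected without closing the bulk gap or any edge gap.
In the last two examples there is no symmetry, and $\NN$ consists of the first two coordinate normals.

\begin{example}\label{twoband}
Let $d=2$, with one filled and one empty band.
The components of the space of bulk-edge gapped Hamiltonians are given by $[S^3,S^2]=\Z$.
In each of them the bulk Hamiltonian is homotopic to a constant, since $\T^2\to S^3$ is null-homotopic.
They all have the same $K$-class, since $\tilde K^0(S^3)=0$.
Still, any path between two of these phases closes the bulk gap or an edge gap.
One additional constant band makes them all equivalent, because $\pi_3(\C P^2)=0$.
\end{example}

\begin{example}
Let $d=3$, with $n_-\ge1$ filled and $n_+\ge1$ empty bands.
Here $\Sigma_\NN=S^3\times\T$.
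The net number of hinge states is, up to sign, the second Chern number of the negative spectral bundle of $H^E$ \cite[Example~6.4]{Hay22}.
If $n_\pm\ge2$, the map from the Grassmannian to $BU(n_-)$ is $5$-connected, and bundles of rank $n_-$ on $S^3\times\T$ are classified by $c_2\in\Z$.
So the net number of hinge states is a complete invariant and takes every value.
If $n_-=1$ or $n_+=1$, the bundle or its complement is a line bundle, and this number is zero.
\end{example}

To conclude, the conditions that the faces of a crystal be gapped are analytic conditions on one symbol, but up to homotopy they impose nothing beyond the existence of the extension to $\Sigma_\NN$.
The theorem concerns orbitals placed at the lattice points and gap conditions in codimension one.
It does not describe the Hamiltonians whose hinge or corner operators are required to be invertible as well, and the deformations it provides may increase the hopping range.

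\end{document}
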